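# Detrivialised equations over groups of order divisible by four are hard to colour

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakajima, Verwimp and Živný classified the problem PCSP(Eqn\*(G), NAE_c) for finite Abelian groups G without elements of order 2 or 3. They asked about G = ℤ₂ⁿ with n ≥ 2 and c large. We prove that the problem is NP-hard for every c whenever 4 divides |G|. This answers their question and removes the restriction on elements of order 2 from their dichotomy. It also proves the linearly ordered colouring conjecture for every promised number of colours k ≥ 3.

## 1. Introduction

For a finite Abelian group $G$, let $\mathrm{Eqn}^*(G)$ be the set of nonconstant triples $(x,y,z)\in G^3$ with $x+y+z=0$. Write $\mathsf P(G,c)=\mathrm{PCSP}(\mathrm{Eqn}^*(G),\mathrm{NAE}_c)$. The input is a set of triples of variables, and one must distinguish two cases:

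- some assignment sends every triple into $\mathrm{Eqn}^*(G)$;
- every $c$-colouring of the variables leaves a triple monochromatic.

We always assume that these cases are disjoint, as they are for $c\ge|G|$.

**Previous results.** Nakajima, Verwimp and Živný [NVŽ] proved that, for nontrivial $G$ of order coprime to 6, $\mathsf P(G,c)$ is in P for $c\ge4$ and NP-hard for $c=3$. For $G=\mathbb Z_2$ and $G=\mathbb Z_3$, a 2-colouring can be found in polynomial time [BG, NVŽ]. The case $G=\mathbb Z_2^n$, with $n\ge2$ and $c$ large, is posed as open in [NVŽ].

Banakh, Barsukov and Nakajima [BBN] prove hardness for all $c$ for symmetric *reconfigurable* relations, assuming the Rich 2-to-1 Conjecture. The relations $\mathrm{Eqn}^*(G)$ are not reconfigurable. To our knowledge, no $\mathsf P(G,c)$ with $c\ge4$ was known to be hard, even conditionally.

**New results.** Our main theorem needs no conjecture.

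**Theorem 1.** If 4 divides $|G|$, then $\mathsf P(G,c)$ is NP-hard for every $c$.

It leads to the following extension of the dichotomy of [NVŽ].

**Theorem 2.** Write a nontrivial finite Abelian group as $G=H\times Q$, where $|H|$ is coprime to 6 and $|Q|=2^a3^b$.

1. If 4 divides $|Q|$, then $\mathsf P(G,c)$ is NP-hard for every $c$.
2. Suppose $|Q|\le3$. If $H=0$, the problem is in P for every $c\geq2$. Otherwise it is in P for $c\ge4$ and NP-hard for $c=3$.
3. If $Q$ is a cyclic 3-group, the problem is in P for $c\ge6$.

Parts 1 and 2 classify, in particular, all groups without elements of order 3. Parts 1 and 3 are new, while part 2 follows quickly from [NVŽ]. We do not complete the classification when $4\nmid|G|$ and $G$ contains $\mathbb Z_6$ or $\mathbb Z_3^2$, nor for $c\le5$ in part 3 when $|Q|\ge9$.

A *linearly ordered (LO) $k$-colouring* of a 3-uniform hypergraph uses colours $1,\dots,k$ and gives each edge a unique maximum. Barto, Battistelli and Berg [BBB] conjectured that distinguishing LO $k$-colourable hypergraphs from those that are not LO $\ell$-colourable is NP-hard for all $2\le k\le\ell$.

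For $k\ge4$ this follows by a gadget from the hardness of approximate graph colouring [FMW]. For $k=3$ it was known for $\ell\le4$ [FNOTW], and for all $\ell$ under the Rich 2-to-1 Conjecture [BBN].

**Corollary 3.** For every $c\ge3$, it is NP-hard to distinguish LO 3-colourable 3-uniform hypergraphs from those in which every $c$-colouring has a monochromatic edge. Hence the LO conjecture holds for all $3\le k\le\ell$.

**Method.** We attach bounded lists of coordinates to the restrictions of a colouring to certain subgroups of $G^\Omega$. Sections 3 and 4 show that two lists must meet along any long, slowly growing chain of subgroups. Sections 5 and 6 turn this into NP-hardness using the Lebesgue covering theorem.

The decomposition into characters and low-degree functions, and the smoothing operator for it, follow Bhangale, Khot and Minzer [BKM]. Layers and Kneser graphs were used for hypergraph colouring by Dinur, Regev and Smyth [DRS]. From OpenAI's work on 3-colourable graphs [OAI] we take the idea of interpolating between the provers' views and comparing small lists with larger decodable ones.

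## 2. Preliminaries

We use Ramsey's theorem, the sunflower lemma, and four further results.

**4-to-1 games** [FMW]. A 4-to-1 game is a bipartite multigraph with an exactly 4-to-1 map $\pi_e:\Sigma\to\Sigma'$ on each edge $e=(u,v)$. A labelling satisfies $e$ if $\pi_e$ maps the label of $u$ to that of $v$. For each $\varepsilon>0$ it is NP-hard, with alphabets of bounded size, to distinguish satisfiable games from games where no labelling satisfies more than an $\varepsilon$ fraction of the edges.

**Hypercontractivity** [O'D, Ch. 10]. Consider a product of finite probability spaces in which every point of every factor has probability at least $p_0$. Let $T_\rho$ resample each coordinate with probability $1-\rho>0$. There are $r\in(2,3]$ and $\kappa\in(0,1)$, depending only on $p_0$ and $\rho$, such that $\|T_\rho g\|_r\le\|g\|_2$, and
$$\|T_\rho g\|_2^2\le(\mathbb E g)^{1+\kappa}\quad\text{whenever }0\le g\le1.\tag{1}$$

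**Lovász's theorem** [Lov]. For $n\ge 2k$, the disjointness graph on the $k$-subsets of $[n]$ has chromatic number $n-2k+2$.

**Lebesgue's covering theorem.** If finitely many closed sets cover $[0,1]^s$ and each point lies in at most $s$ of them, then one of them meets two opposite facets.

### Cell groups and lists

In Sections 2–6, $G$ has order 4 and $G'$ is a fixed subgroup of order 2. A triple $x,y,z\in G^\Omega$ is *valid* if $x+y+z=0$ and the three functions have no common zero. A colouring $f:G^\Omega\to[c]$ is *proper* if no valid triple is monochromatic. Let $f^a$ be the indicator of colour $a$.

A *cell* is a nonempty subset of $\Omega$, possibly *bisected* into two nonempty parts called halves. On a bisected cell, let
$$A^0\subset A^1\subset A^2$$
be the groups of functions that are constant on each half and whose two values differ by an element of $\{0\}$, $G'$ and $G$, respectively. Both inclusions have index 2. An unbisected cell carries only the group $A^0$ of constants.

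A *cell group* is a product $V\le G^\Omega$ of such groups over a partition of $\Omega$ into cells. Its *atoms* are the cells carrying $A^0$ or $A^1$ and the halves of the cells carrying $A^2$. They are the minimal nonempty sets $B$ with $G\cdot1_B\subseteq V$, so they depend only on $V$. The group $V$ is a product over its atoms.

We write dual groups additively, with $\chi_\alpha$ the character indexed by $\alpha$. By Parseval,
$$p_V(\alpha)=\sum_a\big|\widehat{f^a|_V}(\alpha)\big|^2$$
is a probability measure on $\widehat V$.

**Definition.** Let $\alpha_1,\dots,\alpha_N$ be independent samples from $p_V$. The *list* $S_N(V)\subseteq\Omega$ is the union of the atoms $B$ with the following property. For some $n_1,\dots,n_N\in\mathbb Z_4$, with probability at least $1/N$, the character $\sum_r n_r\alpha_r$ is nontrivial on $B$ and is nontrivial on at most $N$ atoms.

The list consists of at most $4^NN^2$ atoms.

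**Lemma 4.** For all $N,n$ there is $N'$ with the following property. If $V'\subseteq V$ are cell groups with the same atoms and factors outside a set of at most $n$ points, then every atom of $S_N(V')$ meets $S_{N'}(V)$.

*Proof.* A Fourier coefficient on $V'$ is the sum of the at most $4^n$ coefficients on $V$ at its extensions. So $p_{V'}$ is at most $4^n$ times the image of $p_V$ under restriction.

Take coefficients witnessing an atom $B$ of $S_N(V')$. With probability at least $4^{-nN}/N$, the same combination of samples from $p_V$ is nontrivial on at most $N+n$ atoms, including one of the at most $n$ atoms meeting $B$. Take $N'=nN4^{nN}$. ∎

A *slow chain* is a sequence $W_1\subseteq\dots\subseteq W_N$ of cell groups $W_i=\prod_\tau A_\tau^{(i)}$, over the same cells $\tau$, such that $[A_\tau^{(N)}:A_\tau^{(1)}]\le2$ for every $\tau$.

**Proposition 5.** For every $c$ there is $N$ such that, for every proper $c$-colouring and every slow chain of length $N$, some cell meets two of the lists $S_N(W_1),\dots,S_N(W_N)$.

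## 3. The test distribution

Let $A\subseteq A'$ be two of the groups $A^0,A^1,A^2$, with index at most 2. If $x\in A$, $y,z\in A'$ and $x+y+z=0$, then $y$ and $z$ lie in the same coset $\delta$ of $A$.

Every such coset contains a zero-free function. Also, more than half of the elements of $A$ are zero-free: the proportions are $3/4$, $5/8$ and $9/16$.

**Lemma 6.** There is a distribution $\mu$ on $A\times A'\times A'$ with uniform marginals, symmetric in its last two entries, whose support is exactly the set of valid triples. Moreover, for each coset $\delta$, real functions satisfying $b_1(x)+b_2(y)+b_3(z)=0$ on all valid triples in $A\times\delta\times\delta$ are constant.

*Proof.* Write the three functions as $(u_k,u_k+d_k)$, $k=1,2,3$. Fix the zero-sum triple $d=(d_1,d_2,d_3)$, which we call the *class*. Then $u$ ranges over 16 zero-sum triples, and the invalid ones are $P=0$ and $Q=-d$.

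Let $w_P$ equal 3 at $P$, $-1$ at the other triples agreeing with $P$ in some position, and 1 elsewhere. Its sum over the triples with any one position fixed is zero. Define $w_Q$ likewise.

We prove the second assertion first. In each class, $h=b_1+b_2+b_3$ is orthogonal to $w_P$ and $w_Q$. If $P\ne Q$, this says
$$3h(P)\pm h(Q)=0=3h(Q)\pm h(P).$$
If $P=Q$, it says $3h(P)=0$. So $h$ vanishes on all zero-sum triples. The entries of a uniform zero-sum triple are pairwise independent, so each $b_k$ is constant.

To construct $\mu$, choose a class uniformly and give $u$ the density
$$\begin{cases}1-w_P/3&\text{if }d=0,\\ 1-(w_P+w_Q)/4&\text{if no }d_k\text{ is }0,\\ 1-(w_P+w_Q)/2&\text{if exactly one }d_k\text{ is }0.\end{cases}$$
These densities are nonnegative, vanish at $P$ and $Q$, and have uniform marginals. The first two are positive at every valid triple.

In the third case, say $d_1=0$, the valid triples correspond to all pairs $(u_2,u_3)$ except two, which lie in different rows and columns. These pairs carry a fully supported distribution with $u_2$ and $u_3$ uniform. Mix in a small amount of it. This disturbs only the first marginal, and only on $A^0$.

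We cancel all such disturbances inside the class $d=0$. By the second assertion and linear duality, signed measures on the valid triples of that class realise any three marginals of total mass zero. Finally, symmetrise in $y$ and $z$. ∎

For the rest of this section let $W=\prod A_\tau\subseteq W'=\prod A'_\tau$, with every index at most 2. Sample $(x,y,z)$ from the product of the distributions in Lemma 6, and put $\delta=y+W=z+W$. Given $\delta$, the cells are independent, and each of $y,z$ is uniform on $\delta$. Let $|\alpha|$ count the cells $\tau$ where a character $\alpha$ is nontrivial on $A_\tau$.

The next lemma is a variant of the inverse theorems in [BKM]. Uniform marginals allow a short proof.

**Lemma 7.** For each $\varepsilon>0$ there are $D,\eta>0$ such that the following holds. If $u:W\to\mathbb C$ and $g,h:W'\to\mathbb C$ are bounded by 2 and $|\mathbb E\,u(x)g(y)h(z)|\ge\varepsilon$, then
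$$\sum_{\alpha\in\widehat W,\ \beta\in\widehat{W'}:\ |\alpha-\beta|\le D}|\hat u(\alpha)|^2|\hat g(\beta)|^2\ge\eta.\tag{2}$$

*Proof.* By rescaling, assume the functions are bounded by 1. Sample $(x,y)$ and $(x',y')$ independently given $z$. Let $P$ be the conditional expectation operator from functions of $(y,y')$ to functions of $(x,x')$. Cauchy–Schwarz gives
$$\mathbb E\big[(u\otimes\bar u)\,P(g\otimes\bar g)\big]\ge\varepsilon^2.$$
Since $t(1-t^2)^n\to0$ uniformly on $[0,1]$, we have $\|(I-PP^*)^nP\|\le\varepsilon^2/2$ for some $n=n(\varepsilon)$. Expanding, we find $1\le k\le n$ with
$$\big|\mathbb E\big[(u\otimes\bar u)\,(PP^*)^kP(g\otimes\bar g)\big]\big|\ge\varepsilon_1(\varepsilon)>0.$$

This expression is the expectation of $u(x)\bar u(x')g(y)\bar g(y')$ under a product distribution in which each of the four variables is uniform. In each cell, the distribution is that of the endpoints of a walk of length $2k+1\ge3$.

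Its support consists of *all* quadruples with $x+y=x'+y'$. Indeed, each element of $A$ is the difference of a pair of zero-free elements of $A$, and that pair is adjacent to every $(y,y')$ with the matching difference. Also, every pair $(x,x')$ has a neighbour, obtained from a zero-free $z$.

Each factor therefore contains the uniform distribution on these quadruples with some weight $\lambda(\varepsilon)\in(0,1)$. Let $B$ be the random set of cells using this uniform component, and fix all values outside $B$. Let $u_1,u_2,g_1,g_2$ be the four restricted functions. The conditional expectation is
$$\sum_\beta\hat u_1(\beta|_W)\,\overline{\hat u_2(\beta|_W)}\,\hat g_1(\beta)\,\overline{\hat g_2(\beta)}.$$
By Cauchy–Schwarz,
$$\varepsilon_1^2\le\mathbb E\sum_\beta|\hat u_1(\beta|_W)|^2|\hat g_1(\beta)|^2.\tag{3}$$

Form $B'\subseteq B$ by keeping each cell with probability $1/2$. Let $\alpha$ be a character of $\prod_{\tau\in B'}A_\tau$. Let $u_\alpha$ be the squared Fourier mass at $\alpha$ of the restriction of $u$ to $B'$. Let $g_\alpha$ be the squared Fourier mass of the restriction of $g$ to $B'$ on the extensions of $\alpha$. Both are $[0,1]$-valued functions of the values outside $B'$, and both sum over $\alpha$ to at most 1.

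Characters that agree on $B$ agree on $B'$. So by Parseval the sum in (3) is at most
$$\sum_\alpha(\mathbb E_{B\setminus B'}u_\alpha)(\mathbb E_{B\setminus B'}g_\alpha),$$
where $\mathbb E_{B\setminus B'}$ averages over those coordinates. Given $B'$, each other cell lies in $B$ independently with probability $\lambda/(2-\lambda)$. Cauchy–Schwarz, (1), and then Hölder's inequality give
$$\varepsilon_1^2\le\mathbb E_{B'}\sum_\alpha(\mathbb Eu_\alpha\,\mathbb Eg_\alpha)^{(1+\kappa)/2}\le\Big(\mathbb E_{B'}\sum_\alpha\mathbb Eu_\alpha\,\mathbb Eg_\alpha\Big)^\kappa.$$
The expression in the last parentheses equals $\sum_{\alpha,\beta}|\hat u(\alpha)|^2|\hat g(\beta)|^2(1-\lambda/2)^{|\alpha-\beta|}$. Discarding the terms with large $|\alpha-\beta|$ proves (2). ∎

**Lemma 8.** There are absolute constants $q\in\mathbb N$ and $C$ such that $\Phi(v)=(v_1v_2v_3)^q$ has the following property. Fix a cell $\tau$ and a coset $\delta_\tau$. Suppose $d=(d_1(x_\tau),d_2(y_\tau),d_3(z_\tau))$ has conditional mean zero, and $v,v+d\in[0,2]^3$. Then, conditionally on $\delta_\tau$,
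$$\mathbb E\,\Phi(v+d)\ge\Phi(v)-C\sum_k\mathbb E|d_k|^3.$$

*Proof.* By Lemma 6 and finite dimensionality, there is an integer $q\ge3$ with $q\,\mathbb E(b_1+b_2+b_3)^2\ge\sum_k\mathbb Eb_k^2$ for all mean-zero $b_1(x_\tau),b_2(y_\tau),b_3(z_\tau)$.

The claim is trivial if $\Phi(v)=0$. Otherwise put $b_k=d_k/v_k$. The linear Taylor term has mean zero. The quadratic term is
$$\tfrac12\Phi(v)\Big[q^2\Big(\sum_k b_k\Big)^2-q\sum_k b_k^2\Big],$$
which has nonnegative mean. The third derivatives are bounded on $[0,2]^3$. ∎

The next lemma is a form of reverse hypercontractivity [MOS].

**Lemma 9.** For all $\zeta,\varepsilon>0$ there is $\zeta'>0$ such that every $X:W\to[0,2]$ with $\mathbb EX\ge\zeta$ satisfies $\Pr_\delta\big[\mathbb E(X(x)\mid\delta)<\zeta'\big]\le\varepsilon$.

*Proof.* The law of $(x_\tau,\delta_\tau)$ has full support. Hence any two laws for $x_\tau$ and $\delta_\tau$ have a coupling whose relative entropy with respect to it is at most an absolute constant $C$ times the sum of their relative entropies with respect to uniform. For laws near uniform, perturb linearly and use Pinsker's inequality. For other laws, any coupling works.

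Couple the uniform distributions on sets $\mathcal A\subseteq W$ and $\mathcal B\subseteq W'/W$ in this way, cell by cell. The chain rule gives
$$\Pr[x\in\mathcal A,\ \delta\in\mathcal B]\ge(\Pr\mathcal A\cdot\Pr\mathcal B)^C.$$
Take $\mathcal A=\{X\ge\zeta/2\}$, which has measure at least $\zeta/4$, and let $\mathcal B$ be the event in the statement. If $\Pr\mathcal B>\varepsilon$, then $\zeta'\ge(\zeta/2)(\zeta\varepsilon/4)^C$. So any smaller $\zeta'$ works. ∎

**Lemma 10.** For every $C$ there is a finite graph $\Gamma$ of chromatic number greater than $C$ with the following property. For all $W,W',\delta$ there are random points $y^U\in\delta$, indexed by the vertices $U$ of $\Gamma$, such that for every edge $UU'$ the pair $(y^U,y^{U'})$ has the law of $(y,z)$ given $\delta$.

*Proof.* It suffices to treat one cell, where there are finitely many cases. Let $\pi$ be the required law. It is symmetric, and its support is the set of pairs with no common zero. Fix a zero-free $v\in\delta$.

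Let $\Gamma$ be the disjointness graph on the $k$-subsets of $[2k+2C]$. For each unordered pair $e=\{u,u'\}$ in the support of $\pi$, allowing $u=u'$, define a random map as follows. Split the ground set uniformly into two equal parts. Send $U$ to $u$ if it contains more than half of the first part, to $u'$ if it contains more than half of the second, and to $v$ otherwise.

The resulting law $\pi_e$ on an edge is symmetric and independent of the edge. Disjoint sets cannot both fall in the first case, or both in the second. So $\pi_e$ is supported within the support of $\pi$.

As $k\to\infty$, the probability of the third case tends to zero. Hence $\pi_e$ tends to the uniform law on $\{(u,u'),(u',u)\}$. These limits form a basis of the symmetric measures on the support of $\pi$, and $\pi$ has positive coefficients in this basis. For large $k$, therefore, $\pi$ is a convex combination of the $\pi_e$. Use the corresponding mixture of maps. ∎

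## 4. Proof of Proposition 5

Suppose that for every $N$ there is a counterexample. Asymptotic notation refers to $N\to\infty$. We freely pass to subsequences of $N$, and to subchains indexed by sets $I\subseteq[N]$ with $|I|\to\infty$.

Let $\varepsilon>0$ be a small constant depending only on $c$, to be fixed in Step 5. Take $D,\eta$ from Lemma 7, with $\eta<1$.

Write $p_i=p_{W_i}$. Let $\operatorname{supp}_i\alpha$ be the set of cells $\tau$ where $\alpha$ is nontrivial on $A_\tau^{(i)}$, and let $|\alpha|_i$ be its size. These supports increase with $i$. Let $B_i(\beta)=\{\alpha\in\widehat{W_i}:|\alpha-\beta|_i\le D\}$.

### Step 1. A common group of characters

We find a constant $D_1$, a subgroup $\Lambda\le\widehat{W}_{\max I}$ of constant size, and sets of cells $S_i$, with each cell in at most two of them, such that the following hold.

- **(a)** Every nonzero $\gamma\in\Lambda$ has $|\gamma|_i>N/4$ for all $i\in I$.
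- **(b)** For each constant $D'$, uniformly in $i\in I$, $\gamma\in\Lambda$ and $\tau\notin S_i$,
$$p_i\{\alpha:|\alpha-\gamma|_i\le D',\ \tau\in\operatorname{supp}_i(\alpha-\gamma)\}=o(1).$$
- **(c)** Every character $\beta$ of $W_N$ is *stray* for only $O(1)$ indices $i\in I$. Here stray means that $p_i(B_i(\beta))\ge\eta/4$ and $|\beta-\gamma|_i>D_1$ for all $\gamma\in\Lambda$.

Maintain characters $\gamma_1,\dots,\gamma_k$ of $W_N$ such that, for every $i\in I$, the balls $B_i(\gamma_r)$ are disjoint and each has $p_i$-mass at least $\eta/4$. If a further character can be appended for an unbounded number of indices, append it and restrict to those indices. The process stops with $k\le4/\eta$. At that point, any character can be appended for only $O(1)$ indices.

Let $p_{i,r}$ be $p_i$ conditioned on $B_i(\gamma_r)$. Suppose $\tau$ does not meet $S_N(W_i)$. By the definition of the list, two independent samples from $p_{i,r}$ differ at $\tau$ with probability $o(1)$. So there is a *typical value* at $\tau$, taken with probability $1-o(1)$.

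Let $E_i$ consist of those cells at which, for some $r$, the typical value differs from the value of $\gamma_r$ on $A^{(i)}_\tau$. Then $|E_i|\le2kD$. By the sunflower lemma, we may assume that the $E_i$ are pairwise disjoint outside a common core $E$. By pigeonhole, we may also assume that for $\tau\in E$ the group $A_\tau^{(i)}$ and the typical values do not depend on $i$.

Change each $\gamma_r$ on $E$ to agree with these typical values, leaving the measures $p_{i,r}$ unchanged. Let $S_i$ consist of $E_i\setminus E$ and the cells meeting $S_N(W_i)$. Each cell lies in at most two of the $S_i$. A sample $\alpha_r\sim p_{i,r}$ is within distance $O(1)$ of $\gamma_r$, and agrees with it at any given $\tau\notin S_i$ with probability $1-o(1)$.

Let $\gamma=\sum n_r\gamma_r$. If the mass in (b) were bounded below, then for independent samples from $p_i$ the character $\alpha-\sum n_r\alpha_r$ would, with probability bounded below, have bounded support containing $\tau$. Then $\tau$ would meet $S_N(W_i)$. This proves (b).

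The same argument applied to $\sum n_r\alpha_r$ shows that $|\gamma|_i\le N/4$ implies $\operatorname{supp}_i\gamma\subseteq S_i$. Since supports increase, $0<|\gamma|_i\le N/4$ holds for at most two indices.

There are at most $4^k$ combinations $\gamma$. Pass to an interval of $I$ on which each of them has weight always zero or always greater than $N/4$. Let $\Lambda$ consist of their restrictions to $W_{\max I}$. Then (a) holds, and (c) holds with $D_1=2D+2kD$.

### Step 2. Smoothing and the choice of indices

Choose constants $\rho<1$ and then $\sigma<1$ such that
$$1-\rho^{D+D_1}\le\eta/4,\qquad\sup_{n\ge0}\rho^n(1-\sigma^{n+D})\le\eta/4.\tag{4}$$
For $i<j$ put
$$\mathrm{Inf}_\tau^{ij}=\mathbb E_{\beta\sim p_j}\sum_{\gamma\in\Lambda}\sigma^{|\beta-\gamma|_i}\,\mathbf 1[\tau\in\operatorname{supp}_i(\beta-\gamma)].$$
In an increasing sequence of supports, the $n$th cell to appear belongs only to supports of size at least $n$. So for fixed $j$,
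$$\sum_{i<j}\sum_{\tau\in S_i}\mathrm{Inf}_\tau^{ij}\le2|\Lambda|\sum_{n\ge1}\sigma^n=O(1).$$

Let $C_0=C_0(c)$ be the constant specified in Step 5. By this bound and (c), averaging over subsets of $I$ gives $C_0$ indices such that every pair $i<j$ among them satisfies
$$p_j\{\beta\text{ stray for }i\}=o(1),\qquad\sum_{\tau\in S_i}\mathrm{Inf}_\tau^{ij}=o(1).\tag{5}$$

Fix such a pair, and use the test distribution for $W_i\subseteq W_j$. From now on, $T_\rho$ adds a uniform element of $A_\tau^{(i)}$ in each cell independently with probability $1-\rho$. It multiplies $\chi_\alpha$ by $\rho^{|\alpha|_i}$.

Let $L(x)\in\widehat\Lambda$ be the character $\gamma\mapsto\chi_\gamma(x)$. For a colour $a$ and $\ell\in\widehat\Lambda$, define
$$X_\ell^a=|\Lambda|\,T_\rho(f^a1_{L=\ell})\ \text{ on }W_i,\qquad Y_\ell^a=|\Lambda|\,T_\sigma(f^a1_{L=\ell})\ \text{ on }W_j.$$
We have $|\Lambda|1_{L=\ell}=\sum_\gamma\chi_\ell(\gamma)\bar\chi_\gamma$. So by (a), both $\sum_aX_\ell^a$ and $\sum_aY_\ell^a$ equal $1+o(1)$ pointwise. In particular, all these functions take values in $[0,2]$.

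### Step 3. Separating the characters

Let $(\ell_1,\ell_2,\ell_3)$ be a uniform zero-sum triple in $\widehat\Lambda$, independent of $(x,y,z)$. We claim that
$$\mathbb E\,X_{\ell_1}^a(x)Y_{\ell_2}^a(y)Y_{\ell_3}^a(z)\le3\varepsilon+o(1).\tag{6}$$

Since $f$ is proper, $\mathbb E f^a(x)f^a(y)f^a(z)=0$. Put $\tilde X(x)=X^a_{L(x)}(x)$ and $\tilde Y(y)=Y^a_{L(y)}(y)$. Then
$$\tilde X=\sum_\gamma\chi_\gamma T_\rho(\bar\chi_\gamma f^a),\qquad \tilde Y=\sum_\gamma\chi_\gamma T_\sigma(\bar\chi_\gamma f^a).$$
By (a), passing from $f^a$ to $\tilde X$ multiplies the coefficient at $\alpha$ by $\rho^{n}+o(1)$, where $n=\min_{\gamma\in\Lambda}|\alpha-\gamma|_i$. The same holds for $\tilde Y$ with $\sigma$.

Consider the sum (2) for $u=f^a-\tilde X$ and $g=f^a$.

- Characters $\beta$ with $p_i(B_i(\beta))<\eta/4$ contribute at most $\eta/4+o(1)$.
- Stray characters contribute $o(1)$, by (5).
- All others are within $D_1$ of $\Lambda$, and contribute at most $\eta/4+o(1)$, by (4).

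By Lemma 7, replacing $f^a(x)$ with $\tilde X(x)$ changes the expectation by at most $\varepsilon$.

For $u=\tilde X$ and $g=f^a-\tilde Y$, the sum (2) is less than $\eta$ by the second inequality in (4). So we can replace $f^a(y)$ and then, by symmetry, $f^a(z)$ with $\tilde Y$, at a cost of $\varepsilon$ each.

Expand $\mathbb E\,\tilde X(x)\tilde Y(y)\tilde Y(z)$ over $(\gamma_1,\gamma_2,\gamma_3)\in\Lambda^3$. If $\gamma_1\ne\gamma_2$, then by (a) the corresponding sum (2) is $o(1)$ for every fixed radius. So the term is $o(1)$, by Lemma 7. The same holds if $\gamma_1\ne\gamma_3$.

In the diagonal terms, $\chi_\gamma(x)\chi_\gamma(y)\chi_\gamma(z)=1$. By orthogonality on $\widehat\Lambda$, their sum is the left side of (6). This proves the claim.

### Step 4. Averaging out cells of small influence

This step is a Lindeberg-type argument. Let $\Delta_\tau$ be the identity minus averaging over $A_\tau^{(i)}$. Define
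$$\mathrm{Inf}_\tau(\delta)=|\Lambda|\sum_{a,\ell}\mathbb E\big[\,|\Delta_\tau T_{\sqrt\sigma}(f^a1_{L=\ell})(y)|^2\ \big|\ \delta\big].$$
By Parseval, $\mathbb E_\delta\mathrm{Inf}_\tau(\delta)=\mathrm{Inf}_\tau^{ij}$, and $\sum_\tau\mathrm{Inf}_\tau(\delta)=O(1)$ for every $\delta$.

For a constant $\xi>0$, let
$$J(\delta)=\{\tau\notin S_i:\mathrm{Inf}_\tau(\delta)\ge\xi\}.$$
This set has bounded size. Hypercontractivity on the coset $\delta$ gives $\mathbb E[|\Delta_\tau Y_\ell^a|^3\mid\delta]=O(\mathrm{Inf}_\tau(\delta)^{r/2})$ for a constant $r>2$. Hence
$$\sum_{\tau\notin S_i\cup J(\delta)}\mathbb E[|\Delta_\tau Y_\ell^a|^3\mid\delta]=O(\xi^{r/2-1}),\tag{7}$$
with an implied constant independent of $\xi$.

For $X$, the corresponding influences are given by the formula for $\mathrm{Inf}^{ij}_\tau$ with $p_i,\rho$ in place of $p_j,\sigma$. Their sum is $O(1)$, and by (b) they are uniformly $o(1)$ outside $S_i$. Hypercontractivity on $W_i$ gives
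$$\sum_{\tau\notin S_i}\mathbb E|\Delta_\tau X_\ell^a|^3=o(1).\tag{8}$$

By (5), averaging $Y_\ell^a$ over all the groups $A_\tau^{(i)}$ with $\tau\in S_i$ changes it by $o(1)$ in $L^2$. Make this replacement.

Now reveal $\delta$ and the $\ell_k$. Then reveal the triples $(x_\tau,y_\tau,z_\tau)$ one at a time, starting with the cells of $J(\delta)$. Consider the three martingales of conditional expectations of $X^a_{\ell_1}(x)$, $Y^a_{\ell_2}(y)$ and $Y^a_{\ell_3}(z)$.

Given the past, their increments at $\tau$ are mean-zero functions of $x_\tau$, $y_\tau$ and $z_\tau$, respectively. An increment at $\tau$ is unchanged if the function is replaced with its image under $\Delta_\tau$. So, given $\delta$, its third absolute moment is at most 8 times that of this image.

Put
$$\bar X_\ell^a(\delta)=\mathbb E[X_\ell^a(x)\mid\delta],\qquad\bar Y_\ell^a(y)=\mathbb E[Y_\ell^a(y)\mid\delta,\,y_{J(\delta)}].$$
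Once $J(\delta)$ is revealed, the last two martingales equal $\bar Y^a_{\ell_2}(y)$ and $\bar Y^a_{\ell_3}(z)$. The first is within $o(1)$ of $\bar X^a_{\ell_1}(\delta)$ in $L^3$, by (8) and the bound on $|J(\delta)|$.

Follow the expectation of $\Phi$ from then on. At a cell of $S_i$ only the first martingale moves, so by convexity the expectation does not decrease. At every other cell apply Lemma 8. By (7) and (8), the total loss is at most $\varepsilon+o(1)$ if $\xi$ is small enough. Since $\Phi(v)\le8^{q-1}v_1v_2v_3$ on $[0,2]^3$, (6) yields
$$\mathbb E\big(\bar X_{\ell_1}^a(\delta)\,\bar Y_{\ell_2}^a(y)\,\bar Y_{\ell_3}^a(z)\big)^q\le8^q\varepsilon+o(1).\tag{9}$$
This holds for every colour $a$ and every chosen pair $i<j$.

### Step 5. A Ramsey argument

Choose $n$ so that every $c$-colouring of the 7-subsets of $[n]$ has a homogeneous 9-set. Let $\mathcal V\subset\mathbb Z_4^n$ consist of the vectors whose nonzero entries, read in order, are $2,2,1,2,1,2,2$. On any nine coordinates, the vectors
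$$\begin{aligned}v_1&=(2,2,1,2,1,2,2,0,0),\\ v_2&=(2,2,1,0,2,0,1,2,2),\\ v_3&=(0,0,2,2,1,2,1,2,2)\end{aligned}$$
belong to $\mathcal V$ and sum to zero. So every $c$-colouring of $\mathcal V$ has a monochromatic triple of this form.

Let $\varphi:\mathbb Z_4^n\to\widehat\Lambda$ be a uniformly random homomorphism. The vectors $v_1,v_2$ are independent modulo 2, and $\widehat\Lambda$ has exponent dividing 4. Hence $(\varphi(v_1),\varphi(v_2),\varphi(v_3))$ is a uniform zero-sum triple.

Set $C_0=2^{c|\mathcal V|}+1$, and take $\Gamma$ from Lemma 10 with chromatic number greater than $c^{|\mathcal V|}$. For each chosen pair $i<j$, sample $\delta$ and the points $y^U$, independently of $\varphi$.

Let $m_i^a(\ell)=|\Lambda|\Pr_{W_i}[f=a,\ L=\ell]$. For the pair $(i,j)$ we have $\mathbb EX_\ell^a=m_i^a(\ell)$ and $\mathbb E\bar Y_\ell^a=m_j^a(\ell)$. Apply Markov's inequality, Lemma 9 and a union bound. They give $\zeta,\zeta'>0$, **depending only on $c$**, such that with probability at least $1/2$ the following hold for all $i<j$, $a$, $U$ and $v\in\mathcal V$:
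$$\bar Y^a_{\varphi(v)}(y^U)\ge\tfrac1{2c}\ \Longrightarrow\ m_j^a(\varphi(v))\ge\zeta,\qquad m_i^a(\varphi(v))\ge\zeta\ \Longrightarrow\ \bar X^a_{\varphi(v)}(\delta)\ge\zeta'.\tag{10}$$

Suppose (10) holds. By the choice of $C_0$, two indices $i<j$ have the same set $\{(a,v):m^a(\varphi(v))\ge\zeta\}$. For this pair, give each $(U,v)$ a colour $a$ with $\bar Y^a_{\varphi(v)}(y^U)\ge1/(2c)$. This is possible because $\sum_a\bar Y^a_\ell=1+o(1)$.

Two adjacent vertices $U,U'$ induce the same colouring of $\mathcal V$. Take a monochromatic triple $v_1,v_2,v_3$ in this colouring, of colour $a$. By (10),
$$\bar X^a_{\varphi(v_1)}(\delta)\,\bar Y^a_{\varphi(v_2)}(y^U)\,\bar Y^a_{\varphi(v_3)}(y^{U'})\ge\zeta'/(4c^2).$$

The number of choices of $i,j,a,U,U',v_1,v_2,v_3$ depends only on $c$. So for one fixed choice, this inequality holds with probability bounded below in terms of $c$ alone. For a fixed choice, the random variables have exactly the distribution in (9). Thus the left side of (9) is at least a positive constant depending only on $c$. Choosing $\varepsilon$ small enough gives a contradiction. ∎

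## 5. A covering argument

Fix $c$, take $N$ from Proposition 5, and put
$$K=4^NN^2,\qquad s=(NK)^2,\qquad R=s+2,\qquad m=30(N+1)R.$$
Take $N'$ from Lemma 4 with $n=s4^s$. All constants in this section depend only on $c$.

### States

A *description* on a finite set is a partition into cells, with a level $h_\tau\in\{0,\dots,m\}$ for each cell. Unbisected cells have level 0. Two descriptions define the same *state* if they become equal after the following changes: forget the bisections at level 0, and replace each cell at level $m$ by its two unbisected halves.

Two states are *adjacent* if they have descriptions with the same cells and bisections, and with levels differing by at most 1 in each cell. In particular, each state is adjacent to itself.

Let $A(h)$ be $A^0$ for $h<m/3$, $A^1$ for $m/3\le h<2m/3$, and $A^2$ otherwise. For a state $P$ and $|k|+r\le m/10$, define
$$V_k(P)=\prod_\tau A(h_\tau+k),\qquad\mathcal W_r(P,k)=\Big\{\prod_\tau A(h_\tau+k+e_\tau):|e_\tau|\le r\Big\}.$$
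These do not depend on the description, because cells at levels 0 and $m$ always contribute $A^0$ and $A^2$. Induction along a path shows that if $\operatorname{dist}(P,P')\le r'$ and $|k|+r+r'\le m/10$, then
$$\mathcal W_r(P',k)\subseteq\mathcal W_{r+r'}(P,k),\qquad V_{k-r'}(P)\subseteq V_k(P').\tag{11}$$

The *trivial state* has a single unbisected cell. From any state there is a path to the trivial state along which every $V_k$ decreases. First lower all levels to 0. Then repeatedly regard two cells as the halves of one cell at level $m$, and lower that level to 0.

Let $\mathcal X$ be the connected graph of states on $[4]^s$. Let $\Omega=M\times[4]^s$ for a finite set $M$, and fix a proper colouring $f:G^\Omega\to[c]$. We identify $b\in M$ with the *block* $\{b\}\times[4]^s$. An element of $\mathcal X^M$ is a state on $\Omega$, and we measure distance in $\mathcal X^M$ by the maximum over blocks.

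For the cell groups arising from $\mathcal X^M$, let $\bar S(V)$ be the set of blocks meeting $S_N(V)$. It has at most $K$ elements.

**Lemma 11.** For each $P\in\mathcal X^M$ there are $i\in[N]$ and $Z(P)\subseteq M$, with $|Z(P)|\le NK$, such that $Z(P)$ meets $\bar S(V)$ for every $V\in\mathcal W_R(P,2Ri)$.

*Proof.* For $i=1,2,\dots$, try to choose $W_i\in\mathcal W_R(P,2Ri)$ with $\bar S(W_i)$ disjoint from the earlier lists. Any such choices form a slow chain, because the shifts increase and vary by less than $m/3$. By Proposition 5, the attempt fails at some $i\le N$. Let $Z(P)$ be the union of the earlier lists. ∎

### A cube of distributions

**Lemma 12.** There is a continuous family of distributions $\nu_t$ on $\mathcal X$, $t\in[0,1]^s$, with the following properties.

1. Each support is connected.
2. Each $t_0$ has a neighbourhood on which every state in $\operatorname{supp}\nu_t$ is within distance $s$ of $\operatorname{supp}\nu_{t_0}$.
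3. If $t_j=0$, a sample is the pullback of a random state on $[4]^{[s]\setminus\{j\}}$.
4. If $t_j=1$, a sample is the union of four independent, identically distributed states on the four slices with the $j$th coordinate fixed.

*Proof.* We construct such a family for every set $J\subseteq[s]$ of directions, with distance $|J|$ in property 2, by induction on $|J|$. For $J=\emptyset$ there is one state.

On the facets $t_j=0$ and $t_j=1$, apply the operations in 3 and 4 to the family for $J\setminus\{j\}$. Operations in different directions commute, so these definitions agree where facets meet. Both operations preserve adjacency and connectedness. So properties 1 and 2 hold on the boundary, with distance $|J|-1$.

Write a point of the cube as $(1-\lambda)t'+\lambda o$, where $t'$ is on the boundary and $o$ is the centre. Let $n$ be the diameter of the state graph. For $\lambda\le1/2$, apply $2n\lambda$ steps of the lazy random walk to $\nu_{t'}$, interpolating linearly between integer numbers of steps. The support is then the $\lceil2n\lambda\rceil$-neighbourhood of $\operatorname{supp}\nu_{t'}$, which gives properties 1 and 2. For $\lambda\ge1/2$ the support is full, and we interpolate linearly to the uniform distribution. ∎

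For each $t_0$, choose a relatively open neighbourhood $O_{t_0}$ such that:

- property 2 holds on it;
- on it, the total variation distance between $\nu_t$ and $\nu_{t_0}$ is at most half the least positive probability in $\nu_{t_0}$;
- its closure meets only facets containing $t_0$.

Fix a finite set $\mathcal R$ of *reference points* whose neighbourhoods cover the cube.

For $\theta\in\mathcal X^M$ put
$$S^+(\theta)=\bigcup_{i\le N}S_{N'}(V_{2Ri}(\theta))\subseteq\Omega.$$
Its size is at most a constant $K^+$. For $p\in\mathcal R$ and $\eta>0$, define
$$H_p=\Big\{\omega\in\Omega:\Pr_{\theta\sim\nu_p^M}[\omega\in S^+(\theta)]\ge\eta\Big\}.$$
Then $|H_p|\le K^+/\eta$.

**Proposition 13.** There is $\eta=\eta(c)>0$ such that the following holds for all $M$ and $f$. For some $j\in[s]$ and some $p,p'\in\mathcal R$ with $p_j=0$ and $p'_j=1$, one block meets both $H_p$ and $H_{p'}$.

*Proof.* Call $\theta\in\mathcal X^M$ *$p$-bad* if there is a set $Z$ of at most $s$ blocks, none meeting $H_p$, such that $S^+(\theta')$ meets a block of $Z$ for every $\theta'$ within distance $s+1$ of $\theta$.

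**(i) Few states are near a bad state.** Let $\mathsf Q$ be a lazy, irreducible, reversible Markov chain on $\operatorname{supp}\nu_p$ that moves along edges and has stationary law $\nu_p$. Its eigenvalues other than 1 lie in $[0,\lambda]$ for some $\lambda<1$. Hence $\|\mathsf Q^{\otimes M}g\|_2\le\|T_\lambda g\|_2$, where $T_\lambda$ is the noise operator for $\nu_p^M$.

Let $g_b(\theta)$ indicate that $S^+(\theta)$ meets block $b$. If $\theta$ is in the support and within distance $s$ of a $p$-bad state, then $\mathsf Q^{\otimes M}g_b(\theta)\ge1/s$ for some block $b$ missing $H_p$. Such blocks have $\mathbb Eg_b\le4^s\eta$, and $\sum_b\mathbb Eg_b\le K^+$. By Markov's inequality and (1),
$$\Pr_{\theta\sim\nu_p^M}[\theta\text{ is within distance }s\text{ of a }p\text{-bad state}]\le s^2K^+(4^s\eta)^\kappa.\tag{12}$$

**(ii) A map avoiding bad states.** Choose $h>0$ so that every subset of the cube of $\ell_\infty$-diameter at most $3h$ lies in some $O_p$ with $p\in\mathcal R$. Let $\nu_*$ be the least positive probability among the reference distributions.

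Independently for each block $b$, take a uniformly shifted axis-parallel grid of mesh $h$, and call its hyperplanes *walls*. For each half-open grid box meeting the cube, pick a point $t'$ of the intersection and sample a state from $\nu_{t'}$. Let $\theta_b(t)$ be this state throughout the box.

Cover the cube by a constant number of boxes $F$ of side at most $h\nu_*/(2s)$. For each $F$, choose $p=p(F)$ such that $O_p$ contains the $h$-neighbourhood of $F$ in the cube.

The random sets $\Theta_b=\{\theta_b(t):t\in F\}$ are independent. We claim that for every $\mathcal B\subseteq\mathcal X$, with $\mathcal B^+$ its $s$-neighbourhood,
$$\Pr[\Theta_b\cap\mathcal B\ne\emptyset]\le\nu_p(\mathcal B^+).\tag{13}$$
If $\mathcal B^+$ misses $\operatorname{supp}\nu_p$, the left side is zero by property 2. If $\mathcal B$ contains the support, the right side is 1.

In the remaining case, $\mathcal B^+\setminus\mathcal B$ contains a point of the support, because the support is connected. A wall of $b$ meets $F$ with probability at most $\nu_*/2$. If none does, $\Theta_b$ is a single sample from some $\nu_{t'}$ with $t'\in O_p$. So the left side exceeds $\nu_p(\mathcal B)$ by at most the least positive probability in $\nu_p$. This proves (13).

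Now replace the sets $\Theta_b$, one at a time, by balls of radius $s$ around independent samples from $\nu_p$. By (13), no replacement decreases the probability that the product of the sets contains a $p$-bad state. Hence (12) bounds the probability that $\theta(t)$ is $p$-bad for some $t\in F$.

Choose $\eta$ small enough for a union bound over the boxes $F$. Fix an outcome in which all walls are distinct and, for every $t$, there is $p\in\mathcal R$ such that $t\in O_p$ and $\theta(t)$ is not $p$-bad.

**(iii) Removing the jumps.** For each state in $\mathcal X$, fix a walk to it from the trivial state along which every $V_k$ increases. Pad these walks to a common length $n$.

Let $\zeta>0$ be less than half the distance between any two parallel walls, of any blocks. Let $P_b(t)$ be the state at position
$$\big\lfloor n\min\{1,\ \operatorname{dist}(t,\text{walls of }b)/\zeta\}\big\rfloor$$
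on the walk to $\theta_b(t)$. Then:

- $P_b(t)=\theta_b(t)$ for all but at most $s$ blocks, which we call *exceptional* at $t$;
- $V_k(P_b(t))\subseteq V_k(\theta_b(t))$ for all $b$ and $k$;
- each $t$ has a neighbourhood on which $P$ stays within distance 1 of $P(t)$.

The last property holds at the walls because $P_b$ is trivial near a wall of $b$.

Take a finite partition of unity $(\phi_u)$ subordinate to these neighbourhoods, indexed by their centres $u$. Define
$$w(t)=\sum_u\phi_u(t)1_{Z(P(u))}\in\mathbb R^M,\qquad Z_t=\{b:w_b(t)\ge1/(NK)\}.$$
The map $w$ is continuous and $\|w(t)\|_1\le NK$. Hence $|Z_t|\le s$.

**(iv) The cover.** Fix $t$, and take $p$ as at the end of (ii). We claim that a block of $Z_t$ meets $H_p$.

Suppose not. Since $\theta(t)$ is not $p$-bad, there is $\theta'$ within distance $s+1$ of $\theta(t)$ such that $S^+(\theta')$ misses every block of $Z_t$. For $i\in[N]$, let $U_i$ be the cell group equal to

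- $V_{2Ri}(\theta'_b)$ on nonexceptional blocks $b$;
- $V_{2Ri-s-1}(P_b(t))$ on exceptional blocks $b$.

By (iii) and (11), $U_i\subseteq V_{2Ri}(\theta')$. The two groups agree outside at most $s4^s$ points. By Lemma 4, every block of $\bar S(U_i)$ meets $S^+(\theta')$. So $\bar S(U_i)$ is disjoint from $Z_t$.

On the other hand, whenever $\phi_u(t)>0$, (11) gives
$$U_i\in\mathcal W_{s+1}(P(t),2Ri)\subseteq\mathcal W_R(P(u),2Ri).$$
By Lemma 11, the set $\bigcup_i\bar S(U_i)$ meets every such $Z(P(u))$. It therefore has $w(t)$-mass at least 1. As it has at most $NK$ elements, it meets $Z_t$. This contradiction proves the claim.

It follows that the closed sets
$$C_b=\{t:b\in Z_t\}\ \cap\bigcup_{p\in\mathcal R:\ b\text{ meets }H_p}\overline{O_p}\qquad(b\in M)$$
cover the cube, and each point lies in at most $s$ of them. By Lebesgue's theorem, some $C_b$ meets two opposite facets. Since $\overline{O_p}$ meets only facets containing $p$, the proposition follows. ∎

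## 6. The reduction

Take a 4-to-1 game with left vertex set $\mathcal U$ and alphabets $\Sigma,\Sigma'$. Create a variable $(\mathbf u,x)$ for each $\mathbf u\in\mathcal U^s$ and each $x:\Sigma^s\to G$. For each $\mathbf u$, impose a constraint on every valid triple.

Identify $(\mathbf u,x)$ with $(\mathbf u',x')$ whenever, for some $j$:

- $\mathbf u$ and $\mathbf u'$ agree outside position $j$;
- there are edges $e=(u_j,v)$ and $e'=(u'_j,v)$;
- $x$ and $x'$ are the pullbacks, along $\pi_e$ and $\pi_{e'}$ in position $j$, of one function on $\Omega_j=\Sigma^{j-1}\times\Sigma'\times\Sigma^{s-j}$.

The construction takes polynomial time.

**Completeness.** Given a satisfying labelling, assign to $(\mathbf u,x)$ the value of $x$ at the labels of $\mathbf u$. This respects the identifications and sends every constraint into $\mathrm{Eqn}^*(G)$.

**Soundness.** Suppose the instance has a $c$-colouring with no monochromatic constraint. Order the fibres of each $\pi_e$. A tuple of edges $e_j=(u_j,v_j)$, $j\in[s]$, then identifies $\Omega=\Sigma^s$ with $M\times[4]^s$, where $M=(\Sigma')^s$. The variables at $\mathbf u$ give a proper colouring of $G^\Omega$, and hence sets $H_p$. Write $e_{-j}$ for the edges other than $e_j$.

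Suppose $p_j=1$. A sample from $\nu_p^M$ consists of independent, identically distributed states on the subsets of $\Omega$ obtained by fixing $\omega_j$ and all $\pi_{e_l}(\omega_l)$ with $l\ne j$. This law does not involve $e_j$. So $H_p$ depends only on $u_j$ and $e_{-j}$.

Suppose $p_j=0$. A sample $\theta$ is the pullback of a random state on $\Omega_j$ whose law depends only on $e_{-j}$. Each $V_k(\theta)$ consists of pullbacks from $\Omega_j$. By the identifications, their colours depend only on $v_j$ and $e_{-j}$. So $H_p$ is the preimage of a subset of $\Omega_j$ that depends only on $v_j$ and $e_{-j}$.

Take the $j$th coordinates of these sets, over all reference points on each of the two facets. This gives lists
$$\mathcal L_j(u_j,e_{-j})\subseteq\Sigma,\qquad\mathcal L'_j(v_j,e_{-j})\subseteq\Sigma',$$
each of size at most $B=|\mathcal R|K^+/\eta$. By Proposition 13, for every tuple of edges there is $j$ such that $\pi_{e_j}(\mathcal L_j)$ meets $\mathcal L'_j$.

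By averaging, for some fixed $j$ and $e_{-j}$ this happens for at least a $1/s$ fraction of the edges $e_j$. Choosing labels uniformly from the nonempty lists shows that some labelling satisfies at least a $1/(sB^2)$ fraction of the edges. This bound depends only on $c$. Applying [FMW] with smaller soundness proves Theorem 1 for $|G|=4$.

Every finite Abelian group of order divisible by 4 has a subgroup $G_0$ of order 4, and $\mathrm{Eqn}^*(G_0)\subseteq\mathrm{Eqn}^*(G)$. So the same instances prove Theorem 1 in general. ∎

## 7. Proofs of Theorem 2 and Corollary 3

**Theorem 2.** Part 1 is Theorem 1.

*Part 2.* The case $H=0$ is the known result for $\mathbb Z_2$ and $\mathbb Z_3$. Otherwise $\mathsf P(H,3)$ is NP-hard by [NVŽ], and hence so is $\mathsf P(G,3)$.

The rounding reduction of [NVŽ, Section 3] states the following for $|H|$ coprime to 6. If a map $\psi$ sends every triple of a finite relation $\mathsf R$ to a zero-sum triple in $H$, then $\mathrm{PCSP}(\mathsf R,\mathrm{NAE}_4)$ reduces to the same problem for the restriction of $\mathsf R$ to $\psi^{-1}(0)$. Apply this to the projection $G\to H$. The restriction is $\mathrm{Eqn}^*(Q)$, which is empty or tractable.

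*Part 3.* Here $|G|$ is odd, and $G[3]=\{g:3g=0\}$ has order at most 3. Given a satisfiable instance, repeat the following step on the subinstance induced by the uncoloured variables.

By solving linear systems over $G$, look for a solution $g$ of the equations in which some variable $x_0$ has $3g(x_0)\ne0$. If one exists, choose a homomorphism $\psi:G\to\mathbb R/\mathbb Z$ with $3\psi(g(x_0))\ne0$. Since $|G|$ is odd, every variable $x$ with $3\psi(g(x))\ne0$ has $\psi(g(x))\in(i/6,(i+1)/6)$ for some $i\in\{0,\dots,5\}$. Give it colour $i$.

A constraint of the subinstance that contains a newly coloured variable has two or three newly coloured entries. These cannot all have the same colour $i$:

- three such values would sum to a point of $(i/2,(i+1)/2)$, which is not an integer;
- two such values would sum to a point of $(i/3,(i+1)/3)$, whereas the remaining value lies in $\frac13\mathbb Z$.

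So the constraint is nonmonochromatic whatever happens later.

When no such $g$ exists, the promised solution takes values in $G[3]$ on all remaining variables. The remaining instance is then constraint-free or satisfiable over $\mathrm{Eqn}^*(\mathbb Z_3)$, and we 2-colour it in polynomial time [BG, NVŽ]. ∎

**Corollary 3.** Up to permutation, the triples of $\mathrm{Eqn}^*(\mathbb Z_4)$ are $(1,1,2)$, $(3,3,2)$, $(1,3,0)$ and $(2,2,0)$. The map $1,3\mapsto1$, $2\mapsto2$, $0\mapsto3$ gives each of them a unique maximum. So the satisfiable instances from Section 6 are LO 3-colourable.

To obtain edges with three distinct vertices, replace each variable by $2c+1$ copies, and each constraint by all corresponding triples of distinct copies. This preserves LO 3-colourability. In any $c$-colouring each variable has three copies of one colour, so the lack of a proper $c$-colouring is preserved too. Finally, an LO $\ell$-colouring has no monochromatic edge, so taking $c=\ell$ gives the last assertion. ∎

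## References

- [BBB] L. Barto, D. Battistelli, K. M. Berg. Symmetric promise constraint satisfaction problems: beyond the Boolean case. STACS 2021.
- [BBN] D. Banakh, A. Barsukov, T.-V. Nakajima. Towards infinite PCSP: a dichotomy for monochromatic cliques. LICS 2026; arXiv:2605.09815.
- [BG] J. Brakensiek, V. Guruswami. Promise constraint satisfaction: algebraic structure and a symmetric Boolean dichotomy. SIAM J. Comput., 2021.
- [BKM] A. Bhangale, S. Khot, D. Minzer. On approximability of satisfiable k-CSPs, parts III–V. Part IV: arXiv:2307.16248.
- [DRS] I. Dinur, O. Regev, C. Smyth. The hardness of 3-uniform hypergraph coloring. Combinatorica, 2005.
- [FMW] Y. Fei, D. Minzer, S. Wang. On the hardness of 4-to-1 games with perfect completeness. arXiv:2610.12378.
- [FNOTW] M. Filakovský, T.-V. Nakajima, J. Opršal, G. Tasinato, U. Wagner. Hardness of linearly ordered 4-colouring of 3-colourable 3-uniform hypergraphs. STACS 2024.
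- [Lov] L. Lovász. Kneser's conjecture, chromatic number, and homotopy. J. Combin. Theory Ser. A, 1978.
- [MOS] E. Mossel, K. Oleszkiewicz, A. Sen. On reverse hypercontractivity. Geom. Funct. Anal., 2013.
- [NVŽ] T.-V. Nakajima, Z. Verwimp, S. Živný. Abelian embeddings make useful promises: approximation of detrivialised equations. arXiv:2611.04569.
- [OAI] OpenAI. Hardness of finding large independent sets in three-colorable graphs. Preprint, github.com/openai/math, 2026.
- [O'D] R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.
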